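# Exact crystalline phases in the rhombic regime of a square Rydberg atom array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine learning has found traces of a rhombic crystal in snapshots of a 13 × 13 Rydberg atom array, leaving open whether this phase exists in the thermodynamic limit. We answer this question at zero and weak drive, with no truncation of the van der Waals interaction. An exact change of variables from excitations to the holes between them determines all periodic classical ground states with filling between 1/5 and 1/4. There is exactly one intermediate phase. It has filling 2/9, and it meets the staggered and star crystals at two first-order transitions that we locate exactly. The rhombic crystal of filling 9/40 is never a classical ground state and remains excluded at weak drive. The 2/9 crystal keeps its long-range order under quantum fluctuations, and two three-point correlators distinguish it from its competitors.

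## I. Introduction

Programmable quantum simulators give direct access to the spatial patterns of strongly interacting matter. Miles *et al.* [1] analyzed snapshots of a square Rydberg array [2] with a correlator convolutional neural network (CCNN). They found a region whose two- and three-point motifs resemble the rhombic crystal predicted in Ref. [3]. That crystal has nine excitations in a cell of 40 sites and does not fit the array. Reference [1] therefore left open whether the phase, and its higher-order signals, persist in the thermodynamic limit.

In this work, we prove three things for the full interaction: (*i*) the exact zero-drive phase diagram between the staggered and star crystals, which contains a crystal of filling 2/9 and no rhombic phase; (*ii*) long-range order of the 2/9 crystal at weak drive; and (*iii*) the limiting values of three-point order parameters that separate these patterns.

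We set the lattice spacing and the nearest-neighbor interaction to one, so that

$$H=\frac{\Omega}{2}\sum_x\sigma^x_x+\mathcal E(n),\qquad \mathcal E(n)=\sum_{\{x,y\}}V(x-y)\,n_xn_y-\mu\sum_xn_x,\qquad V(v)=|v|^{-6}. \tag{1}$$

Here $x\in\mathbb Z^2$ and $n_x\in\{0,1\}$. In terms of the detuning $\Delta$ and blockade radius $R_b$, we have $\Omega=R_b^{-6}$ and $\mu=(\Delta/\Omega)R_b^{-6}$.

Earlier studies of this regime were numerical. Reference [3] cut off the interaction at distance two. O'Rourke and Chan [4] kept the tail and compared supercells of bounded size. They found no rhombic phase. They did find a small classical region of filling 2/9, with no quantum counterpart in the range they studied. Such a search cannot exclude larger cells or a devil's staircase. Other work has shown how strongly boundaries affect finite arrays [5,6].

The closest rigorous results concern interactions dominated by their shortest distances. Watson [7] studied repulsive lattice particles through packings and tilings. Kennedy [8] proved that the strongly coupled Falicov–Kimball model has a periodic ground state at density 2/9 and phase separation at all other densities between 1/5 and 1/4. We take the description by squares and rhombi from this line of work. Kennedy's proof uses a large coupling to separate successive orders, and Eq. (1) has no such parameter. The tail beyond distance $\sqrt{10}$ contributes about $10^{-3}$ per excitation, while competing tilings differ by about $10^{-5}$ to $10^{-4}$.

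We overcome this by rewriting the tail exactly as a much weaker repulsion between holes. All constants below come from explicit convergent series, and no simulation is used.

## II. Exact Phase Diagram

We call excitations *particles* and use the knight moves

$$a=(2,1),\quad a'=(1,2),\quad b=(-1,2),\quad b'=(-2,1).$$

Take a two-sided sequence of steps from $\{a,a'\}$ and another from $\{b,b'\}$. Adding a partial sum of the first to a partial sum of the second gives the vertices of a tiling. The pairs $(a,b)$ and $(a',b')$ span squares of area 5, and the other two pairs span rhombi of area 4. Three families will be needed.

| Family | Step sequences | Filling | Copies | Interaction energy per particle |
|---|---|---|---|---|
| $F$ (staggered) | constant, all squares | 1/5 | 10 | $E_F\approx0.018636$ |
| $B$ (snub) | both alternating | 2/9 | 18 | $E_B\approx0.025956$ |
| $S$ (star) | constant, all rhombi | 1/4 | 8 | $E_S\approx0.033587$ |

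The energies are the lattice sums of $V$. The $B$ crystals are the translates of $\{0,a,b,a+b\}+\mathbb Z(3,3)+\mathbb Z(-3,3)$, a distorted snub square tiling. They repeat the block

```
. . o . . .
. . . . . o
. o . o . .
. . . . . o
. . o . . .
o . . . o .
```

The sequences $aaa'\,aaa'\cdots$ and $b'b'b\,b'b'b\cdots$ give the rhombic pattern, with periods $(\pm5,4)$ and filling 9/40 [3]. Define

$$\mu_-=10E_B-9E_F\approx0.0918,\qquad \mu_+=9E_S-8E_B\approx0.0946. \tag{2}$$

Let $\mathcal C(\mu)$ be the family $F$ for $\mu<\mu_-$, $B$ for $\mu_-<\mu<\mu_+$, and $S$ for $\mu>\mu_+$. At $\mu_\pm$, it is the union of the two adjacent families. Let $e(\mu)$ be the value of $\mathcal E$ per site on $\mathcal C(\mu)$.

For a configuration with period $L$ in both directions, all energies and counts are taken per period. We choose $L$ divisible by 60, a common period of the 36 crystals. Let $D(n)$ count the sites $x$ for which the $121\times121$ window centered at $x$ matches no member of $\mathcal C(\mu)$.

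**Theorem 1.** *For $0.085\le\mu\le0.12$ there is $c>0$, independent of $L$, such that every periodic configuration satisfies*

$$\mathcal E(n)-e(\mu)L^2\ge c\,D(n). \tag{3}$$

*If $D$ instead counts the windows that match none of the 36 crystals, $c$ can be chosen independent of $\mu$.*

The proof occupies Appendices A–C. The periodic ground states are thus exactly the members of $\mathcal C(\mu)$. The filling jumps from 1/5 to 2/9 at $\mu_-$ and from 2/9 to 1/4 at $\mu_+$, with no further plateaus between.

## III. Phase Characterization

### A. Tiles and holes

In this range of $\mu$, it is favorable to remove a particle from any pair at distance $1$ or $\sqrt2$. The $2\times2$ tiles centered on the remaining particles do not overlap. We call the uncovered unit cells *holes*.

Appendix A shows that, up to terms linear in the particle number and the area,

$$\sum_{\text{particle pairs}}V=\sum_{\text{hole pairs}}Y+\sum_{\substack{\text{particle pairs in a}\\ \text{common row or column}}}A. \tag{4}$$

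Both $Y$ and $A$ are nonnegative. The function $A$ decays exponentially, while $Y$ is at most about $V/16$ at large distance.

Each square of a tiling contains one hole, and rhombi contain none. The star crystal has no holes at all. In the snub crystal, the holes form a square lattice of spacing 3. Any tiling outside the three families contains a vertex with two adjacent squares and two adjacent rhombi. The two holes there are only $\sqrt5$ apart. Appendix C shows that the cost of this pair exceeds everything that can be gained from the tail, and that breaking the tiling costs more still.

### B. Interpreting the phases

#### 1. The rhombic phase

The filling of ground states is nondecreasing in $\mu$. A periodic ground state with filling strictly between 1/5 and 1/4 must therefore have $\mu\in[\mu_-,\mu_+]$, and Theorem 1 makes it a snub crystal. Hence no pattern of filling 9/40 is a classical ground state at any detuning. The exclusion persists at weak drive.

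**Theorem 2.** *On the $L\times L$ torus with periodized interaction and $L\ge180$, every ground state of $H$ satisfies*

$$\langle D\rangle/L^2\le(\Omega/c)^2$$

*for either version of $D$ and $c$ in Theorem 1.*

In the rhombic pattern every window is counted by $D$. Thus rhombic windows occupy a fraction $O(\Omega^2)$ of a typical snapshot, uniformly in $L$ and in $\mu\in[0.085,0.12]$, including at the transitions.

#### 2. The snub phase

A low density of defects does not by itself imply long-range order. The next result supplies it.

**Theorem 3.** *Let $\mu_-<\mu<\mu_+$ and $\epsilon>0$. There are $\Omega_0>0$ and an integer $\ell$ with the following property. Let $0<\Omega<\Omega_0$, let $\Lambda$ be any box with sides divisible by $\ell$, and freeze the atoms outside $\Lambda$ to a snub crystal $C$. Then the ground state satisfies $\langle|n_x-C_x|\rangle\le\epsilon$ at every site.*

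Both theorems are proved in Appendix D. For $\epsilon<1/2$, limits of growing boxes give 18 distinct states that break translation symmetry. At $k=(2\pi/3,2\pi/3)$, the Fourier amplitude per site of $C$ has modulus 1/9, so that of the quantum state is at least $1/9-\epsilon$. The staggered, star and rhombic crystals have no Bragg peak there.

#### 3. Three-point correlators

Consider the bent and straight motifs

$$O_{\rm bent}=n_x\,(n_{x-a}n_{x+a'}+n_{x-a'}n_{x+a}+n_{x-b}n_{x+b'}+n_{x-b'}n_{x+b}),$$

$$O_{\rm str}=n_x\sum_{v\in\{a,a',b,b'\}}n_{x-v}n_{x+v}.$$

Their site averages follow from the step sequences.

| | staggered | snub | star | rhombic |
|---|---|---|---|---|
| $O_{\rm bent}$ | 0 | 4/9 | 0 | 3/10 |
| $O_{\rm str}$ | 2/5 | 0 | 1/2 | 3/20 |

Averaging a motif over a $60\times60$ box about $x$ gives the crystal value whenever $x$ is not counted by $D$. By Theorem 2, for each $\mu\in[0.085,0.12]$ other than $\mu_\pm$, the ground-state averages equal the entries for $\mathcal C(\mu)$ up to $O(\Omega^2)$, uniformly in $L$. The same holds for the filling.

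Three-point motifs therefore remain good indicators in the thermodynamic limit. Bent motifs signal an intermediate phase, but they occur in both the snub and the rhombic pattern. The absence of straight motifs identifies the snub phase.

## IV. Discussion

We have shown that the untruncated square Rydberg array has a true phase between the staggered and star crystals, made of both squares and rhombi. At weak drive it is the 2/9 snub crystal and not the 9/40 rhombic crystal. This replaces the finite-cell evidence of Ref. [4] by a proof against all periodic competitors. It also shows that the 2/9 crystal has a quantum counterpart.

The threshold $\Omega_0$ is very small, and we have not estimated it. The rhombic training data of Ref. [1] lie at $\Omega\approx0.017$ and $\mu\approx0.04$–$0.05$, outside our range, so our theorems do not contradict that finite-size observation. We also do not determine the order of the transitions at $\Omega>0$. How far the snub phase extends toward experimental drive strengths remains open. Arrays with periods divisible by six would be a natural place to look for it, using the motifs above.

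## Appendix A: Hole representation details

As in Ref. [9], we decompose the potential into Gaussians:

$$V(x,y)=\int_0^\infty\frac{t^2}{2}\,g_t(x)g_t(y)\,dt,\qquad g_t(x)=e^{-tx^2}.$$

With $z=e^{-t}$, the Jacobi triple product gives

$$\sum_xg_t(x)e^{ikx}=\prod_{j\ge1}(1-z^{2j})\left[(1-z^{2j-1})^2+4z^{2j-1}\cos^2\tfrac k2\right].$$

This is a power series in $\cos^2(k/2)$ with coefficients $p_j\ge0$. Hence $g_t=\sum_{j\ge0}p_j\beta_j$, where $\beta_j(x)=4^{-j}\binom{2j}{j+x}$ and $p_0=\sum_x(-1)^xg_t(x)$.

Put $f_t=\frac14\sum_{j\ge1}p_j\beta_{j-1}\ge0$. Convolution with $(1,2,1)$ sends $f_t$ to $g_t-p_0\delta_0$. Define

$$Y(x,y)=\int_0^\infty\frac{t^2}{2}f_t(x)f_t(y)\,dt,\qquad A(d)=\int_0^\infty\frac{t^2}{2}\,p_0\,g_t(d)\,dt=\sum_{l\in\mathbb Z}(-1)^lV(d,l).$$

With $K=(1,2,1)\otimes(1,2,1)$, we obtain for $v\ne0$

$$V(v)=(K*Y)(v)+A(|v|)\,\mathbf 1[v\text{ lies on an axis}]. \tag{A1}$$

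Poisson summation gives

$$A(d)=\frac{\pi}{4d^5}\sum_{j=1,3,5,\dots}e^{-\pi jd}\,(3+3\pi jd+\pi^2j^2d^2). \tag{A2}$$

**Bounds on $Y$.** For $|x|\le j$,

$$\frac{\beta_{j-1}(x)}{\beta_j(x)}=1+\frac{j-2x^2}{j(2j-1)}.$$

This is at most $15/14$ for $|x|=1$, because $(2j-7)(j-4)\ge0$. It is at most $63/62$ for $|x|\ge2$, because $(2j-31)(j-16)\ge0$. The same constants bound $4f_t/g_t$.

At $x=0$ we use $1/(2j-1)\le2/(j+1)$ and $\beta_j(0)-\beta_j(1)=\beta_j(0)/(j+1)$. They give $4f_t(0)\le1+2[g_t(0)-g_t(1)]\le1+2t$. Integrating over $t$, we find for $x,y\ge2$

$$Y(x,y)\le0.0646\,V(x,y),\quad Y(x,1)\le0.069\,V(x,1),\quad Y(x,0)\le0.0636\,(1+6/x^2)\,V(x,0). \tag{A3}$$

**The energy identity.** A *packing* is a configuration with no pair at distance $1$ or $\sqrt2$. Suppose it has $N$ particles and $h=L^2-4N$ holes. The kernel $K$ is the autocorrelation of one tile, and the indicator of the covered cells is one minus that of the holes. Summing Eq. (A1) over pairs therefore gives Eq. (4).

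A *bond* is a pair of particles separated by a knight move. A particle has at most one bond in each quadrant, since the two candidate sites are diagonal neighbors. Let $u$ count the *loose ends*, that is, the pairs (particle, quadrant) with no bond. There are then $2N-u/2$ bonds.

Let $m$ count the pairs of holes sharing an edge, and $P$ the particle pairs at distance 2. Tiles at distance 2 touch along length 2, and bonded tiles touch along length 1. Counting tile perimeters gives

$$8N=2\,(2P+2N-u/2)+4h-2m,\qquad\text{so}\qquad P=N-h+\frac m2+\frac u4.$$

Consequently,

$$\mathcal E=\mathcal R+A(2)\left(\frac m2+\frac u4\right)+\text{a linear form in }(N,h), \tag{A4}$$

where $\mathcal R$ is the sum of $Y$ over hole pairs plus the sum of $A(d)$ over particle pairs at axial distance $d\ge3$.

## Appendix B: Bounds on the constants

In Appendices B and C, energies are in units of $10^{-6}$, and $Y_{xy}=Y(x,y)$. Equation (A2) gives

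$$2810<A(2)<2812,\qquad A(4)<0.54,\qquad\sum_{d\ge5}d(d+1)A(d)<0.4. \tag{B1}$$

For $x,y\ge1$, let $Z(x,y)=Y(x,y-1)+2Y(x,y)+Y(x,y+1)$. By Eq. (A1),

$$Z(x-1,y)+2Z(x,y)+Z(x+1,y)=V(x,y).$$

Iterating this relation gives the alternating series $Z(x,y)=\sum_{j\ge1}(-1)^{j-1}j\,V(x+j,y)$. Its values, to within $0.01$, are as follows.

| $y$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $Z(2,y)$ | 710.72 | 287.23 | 91.97 | 29.15 | 10.10 | 3.92 | 1.70 | 0.80 |
| $Z(3,y)$ | 128.45 | 72.91 | 33.40 | 14.12 | 6.00 | 2.68 | 1.27 | 0.64 |

Iterating the definition of $Z$ gives, for every $J$,

$$Y(x,y)=\sum_{l=1}^J(-1)^{l-1}l\,Z(x,y+l)+(-1)^J\left[(J+1)Y(x,y+J)+J\,Y(x,y+J+1)\right]. \tag{B2}$$

We bound the bracket by Eq. (A3) and allow $0.005J(J+1)$ for rounding in the table.

| Quantity | $J$ | Finite sum | Resulting bound |
|---|---|---|---|
| $Y_{21}$ | 7 | 165.34 | $\ge162.6$ |
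| $Y_{21}$ | 6 | 159.74 | $\le164.3$ |
| $Y_{30}$ | 8 | 44.04 | $\le46.7$ |
| $Y_{31}$ | 6 | 30.25 | $\le33.8$ |
| $Y_{33}$ | 4 | 5.08 | $\le7.5$ |
| $Y_{24}$ | 4 | 4.16 | $\le5.8$ |
| $Y_{34}$ | 4 | 1.89 | $\le3.2$ |

Equation (A3) directly gives $Y_{50}\le5.1$ and $Y_{60}\le1.6$. The recurrence for $Z$ gives $Z(1,1)>6450$ and $Z(1,2)<1306$. Equation (B2) with $J=2$ then gives $Y_{10}>3800$.

**Tail sums.** For $(p,q)\in\mathbb Z^2$ with $\max(|p|,|q|)\ge2$, put $k=(|p|-1)_++(|q|-1)_+$. The corresponding hole displacement is $v_F=pa+qb$ in a staggered crystal. In a snub crystal it is $v_B=\frac32(p-q,p+q)$, with $p+q$ even. Summing over these $(p,q)$, define

$$t_F=\tfrac12\sum Y(v_F),\quad w_F=\tfrac12\sum kY(v_F),\quad t_B=\tfrac14\sum Y(v_B),\quad w_B=\tfrac14\sum kY(v_B).$$

Write $\nu=p^2+q^2$. The square-lattice sum $\sum_{\nu>0}\nu^{-3}=4.658913\ldots$ gives $\sum_{\nu\ge5}\nu^{-3}<0.09642$ and $\sum_{\nu\ge8}\nu^{-3}<0.03242$.

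Poisson summation gives $\sum_q\nu^{-3}\le1.0005\,(3\pi/8)p^{-5}$ for $p\ge2$. Hence

$$\sum k\nu^{-3}\le4(1.0005)\frac{3\pi}{8}\,[\zeta(4)-\zeta(5)]<0.21403.$$

The part with $p+q$ even equals half of this sum plus $2\times10^{-6}\sum_{p\ge2}(-1)^p(p-1)A(p)$, so it is below $0.11265$. Removing $\nu=4,5$ from the full sum leaves less than $0.0876$. Removing $\nu=4,8$ from the even part leaves less than $0.0346$.

By Eq. (A3), $Y\le0.069V$ at every displacement not listed separately in the following bounds:

$$\begin{aligned}
t_F&\le2(Y_{24}+Y_{34}+Y_{50})+0.069\,(4000)(0.03242)<37.2,\\
w_F&\le2(Y_{24}+Y_{34}+Y_{50})+0.069\,(4000)(0.0876)<52.4,\\
t_B&\le Y_{33}+Y_{60}+0.069\,(343)(0.09642)<11.4,\\
w_B&\le Y_{33}+2Y_{60}+0.069\,(2744)(0.0346)<17.3.
\end{aligned}\tag{B3}$$

For $t_B$ we used that the displacements $v_B$ lie in $3\mathbb Z^2$.

## Appendix C: Proof of the zero-drive bound

We consider packings until the last paragraph of this appendix.

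### 1. Faces and particle types

A *face* is a set of four particles forming a square or rhombus of Sec. II. A particle belongs to at most four faces, lying to its north, east, south and west. Call it *regular* if it belongs to four.

A hole that shares no edge with another hole is the center of a square face, and conversely. Indeed, for the hole $[1,2]^2$, the four adjacent cells are covered by particles in $\{1,2\}\times\{0\}$, $\{3\}\times\{1,2\}$, $\{1,2\}\times\{3\}$ and $\{0\}\times\{1,2\}$. The packing constraint leaves only the two pinwheel arrangements. If $j(x)$ is the number of squares at $x$, it follows that

$$h=\tfrac14\sum_xj(x)+h',\qquad 0\le h'\le2m. \tag{C1}$$

The number $I$ of irregular particles satisfies

$$I\le3u+2m. \tag{C2}$$

To see this, consider the north face of a particle at the origin. Suppose it has NE and NW neighbors $y$ and $z$, that $y$ has a NW bond, and that $z$ has a NE bond. If $(y,z)$ is $(a,b)$, $(a',b')$ or $(a',b)$, the packing constraint forces $y+z$ to be occupied. If $(y,z)=(a,b')$ and $(0,2)$ is empty, then $(\pm1,3)$ are occupied, and $[-1,0]\times[1,2]$ and $[0,1]\times[1,2]$ are adjacent holes. The other faces follow by rotation.

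Thus every irregular particle can be assigned to a loose end or to a pair of adjacent holes. A loose end receives at most its own particle and that particle's neighbors in the two adjacent quadrants. A pair of holes receives at most two particles. This proves Eq. (C2).

At a regular particle, each of the two lines of bonds is *straight* if its two steps are equal, and *bent* otherwise. There are four types:

- $B$: both lines are bent, and there are two opposite squares.
- $F$: both lines are straight, and there are four squares.
- $S$: both lines are straight, and there are four rhombi.
- $M$: one line is bent, and there are two adjacent squares.

We write $N_X$ for the number of particles of type $X$, and call types $B$, $F$ and $S$ *pure*. The four faces of a pure particle $x$ extend to a unique crystal $C(x)$.

Bonded regular particles share two faces, and so have the same steps in the transverse direction. Hence bonded pure particles have the same type and the same crystal. Also, an $M$ particle has at most two $B$ neighbors, along its straight line. It has at most one $F$ neighbor, on the side of its squares.

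### 2. Distributing the energy

Each particle $x$ claims the following parts of $\mathcal R$.

1. It claims $Y_{21}/2$ for each pair of squares at $x$ with a common bond.
2. If it is regular, it claims the interaction of each pair of opposite squares at $x$. This is $Y_{30}$ for type $B$ and $Y_{31}$ for type $F$.
3. It claims $A(4)/4$ for the long diagonal of each rhombus at $x$. Type $S$ also claims $A(4)$ for the axial pair at distance 4 whose midpoint is $x$.
4. If it has type $B$ or $F$, it makes the following claims for each square $Q$ at $x$. Index the faces of $C(x)$ so that $Q$ is $(0,0)$ and $x$ is its common corner with $(1,1)$. For every square $(p,q)$ of $C(x)$ with $p,q\ge0$ and $\max(p,q)\ge2$, it claims half the interaction between the two holes, or a quarter if $pq=0$.
5. If it is pure, it claims $A(d)/2$ for each particle of $C(x)$ at axial distance $d\ge5$.

A claim in item 4 or 5 *fails* if the distant hole or particle is absent from the actual configuration.

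Successful claims never exceed the available energy. Only item 4 needs comment. Claims made from a given $Q$ come from its four corners. Opposite corners claim holes in opposite open half-planes. Adjacent corners that both make claims have the same crystal, and their claims overlap only where each takes a quarter. So each end of a hole pair claims at most half its energy. The $m$ pairs of adjacent holes, each of energy $Y_{10}$, are never claimed.

In a perfect crystal, the claims exhaust $\mathcal R$. The totals per particle are

$$r_S=2A(4)+\alpha_S,\qquad r_B=Y_{30}+t_B+\tfrac12A(4)+\alpha_B,\qquad r_F=2Y_{21}+2Y_{31}+t_F+\alpha_F.$$

The $\alpha$'s come from item 5 and are at most $2\sum_{d\ge5}A(d)<0.03$. Appendix B gives

$$r_S<1.2,\qquad r_B\le58.4,\qquad325<r_F<434. \tag{C3}$$

### 3. Failed claims

To a claim in item 4, attach the path from $x$ with $(p-1)_+$ steps along the first line of bonds, followed by $(q-1)_+$ steps along the second. It ends at a corner of face $(p,q)$. If all its particles are pure, the claim succeeds. Otherwise, charge a failure to the first particle $z$ on the path that is not pure.

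Fix $z$ and its predecessor $z^-$ on the path. Then $C(x)=C(z^-)$. The claim is determined by $(p,q)$, the position of the step $z^-\to z$ within the path, and the orientation of the other line of bonds.

- If $z^-$ has type $F$, the total charge is at most $\frac12\sum_{p\ge2,\,q\in\mathbb Z}(p-1)Y(v_F)=w_F/4$, by fourfold symmetry.
- If $z^-$ has type $B$, the two orientations give starting faces an odd number of steps apart. Exactly one of them is a square, so the total charge is at most $w_B/4$.

Therefore an $M$ particle is charged at most $w_B/2+w_F/4\le21.75$. An irregular particle is charged at most $w_F\le52.4$.

For item 5, consider a partner at displacement $(d,0)$. In $C(x)$ it is reached by NE steps followed by SE steps. There are at most $d$ steps, since each increases the first coordinate. Again, charge a failure to the first particle $z$ on the path that is not pure. The numbers of steps of the two kinds taken before reaching $z$ determine $x$, which leaves at most $d(d+1)/2-1$ possibilities. Sum over the four axial directions and over $d$. By Eq. (B1), this charge plus any one $\alpha$ is less than $0.4$.

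### 4. The energy balance

Define the linear forms

$$\ell_+(N,h)=r_SN+2(r_B-r_S)h,\qquad\ell_-(N,h)=(2r_B-r_F)N+2(r_F-r_B)h.$$

The first equals $\mathcal R$ on $S$ and $B$, and the second equals $\mathcal R$ on $B$ and $F$. Put

$$G_\pm=\mathcal R+A(2)\left(\frac m2+\frac u4\right)-\ell_\pm(N,h).$$

By Eq. (C1), we may debit each particle $\ell_\pm(1,j/4)$. The remaining $h'$ holes are debited at most $2r_F<870$ each. We now compare each particle's nominal claims with its debit and its charges.

*Pure particles.* Type $B$ has zero balance for both signs. Type $S$ has zero balance in $G_+$, and type $F$ has zero balance in $G_-$. In the other two cases the balance is $r_F+r_S-2r_B>200$.

*Type $M$.* The claims are $Y_{21}/2+A(4)/2$, and the debit is $r_B$. The balance is at least

$$\frac{Y_{21}}2-Y_{30}-t_B-\frac{w_B}2-\frac{w_F}4-0.4\ \ge\ 81.3-46.7-11.4-21.75-0.4\ >\ 1. \tag{C4}$$

*Irregular particles.* If $j\le2$, the debit is at most $58.4$. If $j=3$, the particle claims at least $Y_{21}$, and its debit is at most $(r_B+r_F)/2$. The difference is at most $r_B/2+Y_{31}+t_F/2+\alpha_F/2<82$. With the charges included, the balance is at least $-135$.

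By Eq. (C2), each loose end retains more than $702-3(135)>290$. Each pair of adjacent holes retains more than $1405+3800-2(870)-2(135)>3100$. Thus

$$G_+\ge N_M+290u+3100m+200N_F,\qquad G_-\ge N_M+290u+3100m+200N_S. \tag{C5}$$

### 5. Completing the proof

By Eq. (A4), $G_\pm$ is the interaction energy minus a linear form in $(N,L^2)$. It vanishes on two crystal families of different filling, which fixes that form. Hence $G_\pm=\mathcal E-e(\mu_\pm)L^2$ evaluated at $\mu=\mu_\pm$, with $\mu_\pm$ as in Eq. (2). Also, $\mu_+-\mu_-=9(r_F+r_S-2r_B)>0$.

For general $\mu$, the excess energy $\mathcal E-e(\mu)L^2$ takes one of three forms.

- For $\mu_-\le\mu\le\mu_+$, it is a convex combination of $G_+$ and $G_-$.
- For $\mu>\mu_+$, it is $G_++(\mu-\mu_+)h/4$, and $h\ge N_B/2$.
- For $\mu<\mu_-$, it is $G_-+(\mu_--\mu)(N-h)/5$, and $N-h\ge N_B/2-2m$. The negative term is at most $2800m$ in magnitude, because $\mu_--\mu<7000$ in our units.

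In each case the excess energy bounds a positive multiple of $N_M+I+m$, uniformly in $\mu$. For fixed $\mu$, it also bounds a positive multiple of the number of pure particles whose crystal is not in $\mathcal C(\mu)$.

Suppose none of these objects lies within a sufficiently large fixed distance of a site $x$. There is a particle near $x$, since there are no adjacent holes. Its crystal propagates along bonds through the whole window at $x$. No other particle fits, because each crystal is a maximal packing. So $x$ is not counted by $D$, which proves Eq. (3) for packings.

For a general configuration, repeatedly remove a particle that has a neighbor at distance $1$ or $\sqrt2$. In the units of Eq. (1), each removal lowers $\mathcal E$ by at least $1/8-\mu\ge0.005$. It changes $D$ by at most $121^2$. Decreasing $c$ if necessary completes the proof of Theorem 1. ∎

## Appendix D: Stability under the Rabi drive

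### 1. Proof of Theorem 2

Let $\Pi_x$ project onto the configurations in which $x$ is not counted by $D$, and let $\pi_x=1-\langle\Pi_x\rangle$. Distinct crystals differ at more than one site of a window, so $\Pi_x\sigma^x_x\Pi_x=0$. Hence $|\langle\sigma_x^x\rangle|\le2\sqrt{\pi_x}$.

A classical crystal is a trial state of energy $e(\mu)L^2$. Equation (3) therefore gives $c\sum_x\pi_x\le\Omega\sum_x\sqrt{\pi_x}$. The Cauchy–Schwarz inequality completes the proof. ∎

### 2. Proof of Theorem 3

We use a space-time Peierls argument with Dobrushin's shift of contour interiors [10]. We give the details because the interaction has a power-law tail.

For $n$ equal to $C$ outside a finite set, let $\mathcal H(n)=\mathcal E(n)-\mathcal E(C)$. Periodizing with $L\to\infty$ in Eq. (3) gives $\mathcal H(n)\ge cD(n)$.

**Paths.** Conjugation by $\prod_x\sigma^z_x$ makes the off-diagonal elements of $H$ nonpositive. By the Perron–Frobenius theorem, the ground state is the normalized limit of $e^{-\beta H}|C\rangle$ as $\beta\to\infty$. Its snapshot distribution is therefore the limit of the time-zero marginal of paths $\omega$ with weight

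$$(\Omega/2)^{J(\omega)}\exp\left[-\int\mathcal H(\omega_t)\,dt\right].$$

Here $J$ counts spin flips, the flip times carry Lebesgue measure, and $\omega=C$ outside $\Lambda\times[-\beta,\beta]$.

**Contours.** Divide space-time into blocks of size $\ell\times\ell\times T$, with $\ell\ge121$, so that $\Lambda\times[-\beta,\beta]$ is a union of blocks. Two blocks are adjacent if they touch. A block is *good* if $\omega$ equals one fixed snub crystal on all 27 blocks around it. A *contour* $\gamma$ is a connected component of the bad blocks.

We use two standard facts [11]. First, for each component $U$ of the complement of $\gamma$, the blocks of $U$ adjacent to $\gamma$ form a connected set. They are good, so they carry a single crystal $C_U$. Second, at most $e^{K_0s}$ contours of $s$ blocks contain or enclose a given block, where $K_0$ is an absolute constant.

If $\omega_0(x)\ne C_x$, the block of $(x,0)$ lies in, or is enclosed by, a contour whose unbounded component carries $C$. Fix such a $\gamma$.

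**Removing a contour.** Let $\omega^\gamma$ equal $\omega$ on $\gamma$ and $C_U$ on each $U$. Put $d_U=(\omega-C_U)\mathbf 1_U$, which vanishes on the blocks adjacent to $\gamma$. Every snub crystal is a translate of $C$, so we can choose $v_U$ with $C_U+v_U=C$ and $|v_U|_\infty\le3$. We take $v_U=0$ if $C_U=C$. Define

$$\omega'=C+\sum_Ud_U(\,\cdot-v_U).$$

The shifted supports stay inside their own components. If $C_U\ne C$, then $U$ lies inside $\Lambda\times[-\beta,\beta]$. Otherwise, a walk from $U$ to infinity outside this box would meet a good block of $U$ that is adjacent to $\gamma$ and carries $C$. Thus $\omega'$ is an allowed path.

The map $\omega\mapsto(\omega^\gamma,\omega')$ is injective and preserves the flip times. In particular, $J(\omega)=J(\omega^\gamma)+J(\omega')$.

Now expand the quadratic form $\mathcal H(\omega_t)-\mathcal H(\omega^\gamma_t)-\mathcal H(\omega'_t)$. All terms within one component cancel by translation invariance. The remaining terms join a site in the support of some $d_U$, possibly shifted, to a site outside $U$. These sites are at least $\ell-3$ apart, and the segment between them meets $\gamma$.

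For a given displacement $r$, only $O(\ell^2+\ell|r|)$ such segments meet a given block. The error per block is therefore of order

$$\sum_{|r|\ge\ell-3}(\ell^2+\ell|r|)\,|r|^{-6}=O(\ell^{-2}).$$

Its time integral is at most $K_1T\ell^{-2}|\gamma|$, where $K_1$ is an absolute constant.

**The weight of a contour.** Suppose $s_1$ blocks of $\gamma$ have a flip among their 27 surrounding blocks. Then $J(\omega^\gamma)\ge s_1/27$.

Around each of the other $s_2=|\gamma|-s_1$ blocks, the configuration is static and is not a single crystal. Some window there matches no snub crystal, because overlapping windows that match crystals must match the same one. Hence $\int\mathcal H(\omega^\gamma_t)\,dt\ge cTs_2/9$.

Set $\lambda=1/(\ell^2T)$ and require $\Omega/2\le\lambda e^{-3cT}$. The weight of $\omega^\gamma$ is then at most $\lambda^{J(\omega^\gamma)}e^{-cT|\gamma|/9}$. The path $\omega^\gamma$ is determined by its flips, all of which lie in $\gamma$. Integrating $\lambda^J$ over them gives at most $e^{|\gamma|}$. The integral over $\omega'$ is at most the partition function. Therefore

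$$\Pr(\gamma)\le\exp\left[-\left(\frac{cT}{9}-\frac{K_1T}{\ell^2}-1\right)|\gamma|\right].$$

Choose $\ell$ so that $K_1/\ell^2\le c/18$. Then choose $T$ so large that the sum over contours containing or enclosing a given block is below $\epsilon$. Finally, set $\Omega_0=2\lambda e^{-3cT}$. The bound is uniform in $\Lambda$ and $\beta$, which proves Theorem 3. ∎
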